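\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathtools}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator*{\Res}{Res}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\D}{\mathcal{D}}

\begin{document}
\title{Joyce structures on spaces of quadratic differentials on the sphere: a proof by residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moy has constructed Joyce structures on moduli spaces of quadratic differentials on the Riemann sphere with poles of odd orders, using the isomonodromic deformations of a second-order linear ODE. We give a shorter proof of this theorem, including the description of the twistor $2$-form by an intersection pairing. We obtain the $2$-form as the exterior derivative of a $1$-form in which the potential of the ODE appears linearly. The isomonodromic flows are produced by interpolation, and the residue theorem places them in its kernel. The argument does not require a pole of order at least five, so it also covers the case of four simple poles.
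\end{abstract}

\maketitle

\section{Introduction}
A Joyce structure on a complex manifold $M$ is a complex hyper-K\"ahler metric on $TM$ adapted to a system of period coordinates on $M$. Bridgeland \cite{B1} introduced the notion to encode Donaldson--Thomas invariants, and the axioms we use are those of Bridgeland and Strachan \cite{BS}. Spaces of quadratic differentials arise as spaces of stability conditions \cite{BSm} and have supplied many examples. Holomorphic differentials are treated in \cite{B2}. On the sphere, a pole of order seven is treated in \cite{BM}, a single pole of higher odd order in \cite{DM}, and two further Painlev\'e cases in \cite{BdM}. The last of these papers also outlines a conjectural general construction, and announces another by means of bundles with connection.

Moy \cite{Moy} allows any number of poles of odd orders on the sphere, one of them of order at least five. The construction starts from a family of equations
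\begin{equation}\label{ode}
Y''=QY,\qquad Q=\frac{Q_0}{\hbar^2}+\frac{Q_1}{\hbar}+Q_2,
\end{equation}
parametrised by a complex manifold $X$ over the moduli space $M$ of differentials $Q_0\,dx^2$. The result has three parts:
\begin{itemize}
\item $M$ carries a Joyce structure, regular on a dense open subset of $TM$;
\item its twistor distribution is spanned by the isomonodromic flows of \eqref{ode};
\item its twistor $2$-form $\Omega$ is a pullback of the intersection pairing of the curve $y^2=Q$.
\end{itemize}
The last two parts matter, since any period structure admits a flat Joyce structure. Our purpose is to give a simpler proof of all three (Theorem \ref{main}).

The proof in \cite{Moy}, the only one we know in this generality, defines $\Omega$ by the intersection pairing and expands $\sqrt{Q}$ in $\hbar$. It solves for the flows coefficient by coefficient, and shows that they give a frame by factorising a determinant of Vandermonde type. Separate calculations establish the non-degeneracy of the symplectic form on $M$ and the homogeneity of the metric.

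We start instead from a primitive of $\Omega$. Near each pole $w_\alpha$, a variation $U$ of $Q_0\,dx^2$ is the Lie derivative along a unique holomorphic vector field $A_U\,\partial_x$. If $q_j$ are the apparent singularities of \eqref{ode} and $u_j$ the residues of $Q$ there, we set
\[
\Omega=d\Lambda,\qquad \Lambda(U)=2\pi i\Big(\sum_j u_j\,U(q_j)-\sum_\alpha\Res_{w_\alpha}A_UQ\,dx\Big).
\]
This form is visibly closed and quadratic in $1/\hbar$. To lift $U$ to an isomonodromic vector $L$, we interpolate the germs $A_U$ by one rational vector field $A\,\partial_x$. Then $\Omega(L,V)$ is $2\pi i$ times the sum of all residues of $A\,V(Q)\,dx$, and so it vanishes. The frame property follows by linear algebra, and the homogeneity and fibre involution both come from one action of $\C^*$.

Several ingredients are borrowed. The potentials and the map from $X$ to a torus bundle, including the Abel--Jacobi argument, come from \cite{BM,BdM,Moy}, and the description by an intersection pairing is Moy's discovery. Closed $2$-forms of Poincar\'e--Cartan type whose kernel is isomonodromy have a long history \cite{Iw,Bo,Kr,Y}. Closest to our setting is Komyo \cite{Ko}, who allows apparent singularities together with ramified poles at fixed positions. Local vector fields trivialising a family of quadratic differentials appear, in connection with isomonodromy, in \cite{Kl}. The operator $\D$ of \S\ref{flows} is the coadjoint action of the Virasoro algebra \cite{Se}, and the expression $\Res Q[A,B]$ below is of Kirillov--Kostant type. Our contribution is the use of the primitive $\Lambda$ and the proof that it permits. No result of \cite{Moy} is assumed.

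\subsection*{Outline}
In \S\ref{joyce} we recall the definitions and reduce the hyper-K\"ahler axioms to a condition on $2$-forms. The spaces $M$ and $X$ and their period coordinates are introduced in \S\ref{moduli} and \S\ref{potentials}. We study $\Omega$ in \S\ref{form} and its kernel in \S\ref{flows}, and prove the theorem in \S\ref{final}.

\section{Complex hyper-K\"ahler metrics and Joyce structures}\label{joyce}
All tensors are holomorphic, and repeated indices $a,b$ are summed. We use the normalisations of \cite{Moy}.

\begin{defn}[Complex hyper-K\"ahler structure]
This consists of a non-degenerate symmetric form $g$ and parallel, $g$-orthogonal endomorphisms $I,J,K$ of the tangent bundle with $I^2=J^2=K^2=IJK=-1$. Put $\Omega_I=g(I\cdot,\cdot)$ and $\Omega_\pm=\frac12 g((J\pm iK)\cdot,\cdot)$. For $\hbar\in\C^*$ the twistor $2$-form is
\begin{equation}\label{pencil}
\Omega=\frac{\Omega_-}{\hbar^2}+\frac{i\Omega_I}{\hbar}+\Omega_+,
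\end{equation}
and its kernel is the twistor distribution.
\end{defn}

A \emph{period structure} on a $2n$-dimensional manifold $M$ consists of a bundle of lattices $\mathcal G\subset TM$, a vector field $E_0$ and a symplectic form $\omega$, such that in suitable local coordinates $z^a$
\begin{equation}\label{periodstructure}
\mathcal G=\bigoplus_a\mathbb Z\frac{\partial}{\partial z^a},\qquad E_0=z^a\frac{\partial}{\partial z^a},\qquad \omega=\tfrac12\omega_{ab}\,dz^a\wedge dz^b,
\end{equation}
with $\omega_{ab}$ rational constants. Let $(z^a,\theta^a)$ be the induced coordinates on the total space of $\pi:TM\to M$. On it we have the endomorphism $\nu=dz^a\otimes\partial/\partial\theta^a$, the involution $\iota(z,\theta)=(z,-\theta)$ and the horizontal lift $E=z^a\,\partial/\partial z^a$ of $E_0$.

\begin{defn}[Joyce structure]\label{defJ}
A Joyce structure is a period structure together with a complex hyper-K\"ahler structure on a dense open subset of $TM$ such that
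\begin{enumerate}
\item $\Omega_-=\pi^*\omega$;
\item $(J-iK)/2=\nu$;
\item $d\pi\circ iI=d\pi$;
\item $\iota^*I=I$, $\ \iota^*(J\pm iK)=-(J\pm iK)$, $\ \iota^*g=-g$;
\item $\mathcal L_EI=0$, $\ \mathcal L_E(J\pm iK)=\mp(J\pm iK)$, $\ \mathcal L_Eg=g$;
\item translations by $2\pi i\,\mathcal G$ preserve the structure.
\end{enumerate}
\end{defn}

The factor $2\pi i$ in (6) is as in \cite{BS} and in the construction of \cite[\S9]{Moy}. The next proposition is a version of the usual description of hyper-K\"ahler metrics by $2$-forms \cite{Gi,HKLR}; compare \cite[\S2]{BS}.

\begin{prop}[Criterion in terms of $2$-forms]\label{criterion}
Let $\Omega_\pm,\Omega_I$ be closed $2$-forms on an open subset of $TM$ with
\begin{equation}\label{leading}
\Omega_-=\tfrac12\omega_{ab}\,dz^a\wedge dz^b,\qquad i\Omega_I=-\omega_{ab}\,dz^a\wedge d\theta^b,
\end{equation}
and define $\Omega$ by \eqref{pencil}. Suppose that each $\partial/\partial z^a$ on $M$ has a lift $L_a\in\ker\Omega$ which is polynomial in $1/\hbar$. Then the $L_a$ span $\ker\Omega$, and $\Omega$ is the twistor $2$-form of a unique complex hyper-K\"ahler structure. This structure satisfies \textup{(1)--(3)}.
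\end{prop}

\begin{proof}
Write $L_a=\sum_k\hbar^{-k}L_{a,k}$. For $k\ge1$ the field $L_{a,k}$ is vertical, so $\Omega_-$ annihilates it. The coefficient of $\hbar^{-k-1}$ in $\Omega(L_a,\cdot)$ is
\[
\Omega_-(L_{a,k-1},\cdot)+i\Omega_I(L_{a,k},\cdot)+\Omega_+(L_{a,k+1},\cdot)=0.
\]
Since $\Omega_I$ is non-degenerate, descending induction gives $L_{a,k}=0$ for $k\ge2$. The case $k=1$ then gives $L_{a,1}=\partial/\partial\theta^a$. Hence $U_a=L_{a,0}$ and $V_a=\partial/\partial\theta^a$ form a frame. Let $(dz^a,e^a)$ be its dual. The $1$-forms $e^a-dz^a/\hbar$ span the annihilator of the fields $L_a=U_a+V_a/\hbar$, so
\[
\Omega=\tfrac12C_{ab}\Big(e^a-\frac{dz^a}{\hbar}\Big)\wedge\Big(e^b-\frac{dz^b}{\hbar}\Big),\qquad C_{ab}=\Omega(V_a,V_b)=\Omega_+(V_a,V_b).
\]
Comparing coefficients of $\hbar^{-2}$ gives $C_{ab}=\omega_{ab}$. In particular the $L_a$ span $\ker\Omega$. Now put $g=\omega_{ab}(e^a\otimes dz^b+dz^b\otimes e^a)$ and
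\[
IU_a=-iU_a,\quad IV_a=iV_a,\qquad JU_a=V_a,\quad JV_a=-U_a,\qquad K=IJ.
\]
Evaluating on the frame verifies the quaternion relations, orthogonality and (1)--(3), and shows that the associated forms are $\Omega_\pm$ and $\Omega_I$.

The eigenbundles of $I$ are $\ker\Omega_\pm$, and those of $J$ are $\ker\Omega$ at $\hbar=\pm i$. They are involutive, being kernels of closed forms, so the Nijenhuis tensors of $I$ and $J$ vanish. An orthogonal almost complex structure with zero Nijenhuis tensor and closed fundamental form is parallel, by the tensor identity \cite[IX, Proposition 4.2]{KN}, which holds equally for holomorphic tensors. Thus $I$, $J$ and $K$ are parallel. Uniqueness follows from the formulae
\begin{equation}\label{recover}
I=\mp i\ \text{ on }\ker\Omega_\pm,\qquad g=-\Omega_I(I\cdot,\cdot),\qquad g((J\pm iK)\cdot,\cdot)=2\Omega_\pm,
\end{equation}
which hold for any complex hyper-K\"ahler structure.
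\end{proof}

\section{Quadratic differentials and the periods of $M$}\label{moduli}
Fix positive integers $m_\alpha$, indexed by $\alpha=\infty,1,\dots,N$, with
\[
n\coloneqq\sum_\alpha m_\alpha-3\ge1.
\]
The hypotheses of \cite{Moy} amount to the further condition $m_\infty\ge3$. Let $M=\operatorname{Quad}(\bar m)$, for $\bar m=\{2m_\alpha-1\}$, be the moduli space of quadratic differentials $\phi=Q_0\,dx^2$ on $\CP$ with simple zeroes and poles $w_\alpha$ of orders $2m_\alpha-1$. The pole $w_\infty$ is marked and placed at $x=\infty$, so representatives are unique up to affine changes of $x$.

A differential is determined by its $2n+2$ zeroes and poles and a scale, so $\dim M=(2n+2)+1-3=2n$. Locally on $M$ we fix a holomorphic family of representatives transverse to the affine orbits. We check in \S\ref{final} that the result is invariant under affine changes of representative, which include the finite automorphism groups at orbifold points.

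\begin{rem}
The construction of \cite{Moy} also singles out a pole, the one which its normal form sends to infinity, and its fibre coordinates depend on this choice as ours do. The marking is no extra data if the order of $w_\infty$ occurs only once in $\bar m$. In general, forgetting it is a finite covering, and a section over a dense open set carries Theorem \ref{main} to the unmarked space. We do not claim that different sections give the same structure.
\end{rem}

Near $w_\alpha$ we write $s=x-w_\alpha$ and $m=m_\alpha$. At $w_\infty$ every local statement is read in the coordinate $s=1/x$, with potentials transforming as quadratic differentials and the functions denoted $A$ transforming as vector fields. Tangent vectors to a parameter space differentiate at fixed $x$, and a prime denotes $\partial_x$. We write
\[
\ell_AR=2A'R+AR'
\]
for the Lie derivative of $R\,dx^2$ along $A\,\partial_x$.

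The spectral curve $\Sigma_0:y_0^2=Q_0$ is branched at the $2n+2$ zeroes and poles, so it has genus $n$. The differential $\psi=y_0\,dx$ and its derivatives $U(\psi)$, for $U\in TM$, are odd under the covering involution and have poles only at the $w_\alpha$. They therefore have no residues. Near $w_\alpha$ let $S$ be the odd primitive of $\psi$, and define
\[
A_U=U(S)/y_0.
\]
The function $S$ is $s^{3/2-m}$ times a unit, so $U(S)=-U(w_\alpha)S'+O(s^{3/2-m})$. Hence $A_U$ is holomorphic at $w_\alpha$, and
\begin{equation}\label{AU}
A_U(w_\alpha)=-U(w_\alpha),\qquad U(y_0)=(A_Uy_0)',\qquad U(Q_0)=\ell_{A_U}Q_0.
\end{equation}
At $w_\infty$, which does not move, the vector field $A_U$ vanishes.

Choose a canonical basis of cycles $\gamma_a$ on $\Sigma_0$, with standard intersection matrix $\omega_{ab}$, and put $z^a=\oint_{\gamma_a}\psi$.

\begin{prop}[Period coordinates]
The functions $z^a$ are local coordinates on $M$.
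\end{prop}

\begin{proof}
Suppose $U(z^a)=0$ for all $a$. Then $U(\psi)$ is the differential of an odd meromorphic function $Ay_0$, with $A$ rational in $x$, and so $U(Q_0)=\ell_AQ_0$. Near $w_\alpha$ we have $A=A_U$. At a zero of $\phi$ the function $Ay_0$ is holomorphic and odd, so it is divisible by $y_0$. Thus $A\,\partial_x$ is a holomorphic vector field on $\CP$ vanishing at infinity. This means that $U$ is tangent to an affine orbit, so $U=0$.
\end{proof}

Consequently $U\mapsto[U(\psi)]$ identifies $T_\phi M$ with $H^1(\Sigma_0,\C)$, and \eqref{periodstructure} defines the \emph{standard period structure} on $M$. Its lattice is the integral cohomology, and $\omega$ is the intersection pairing.

We will use Riemann's bilinear relation \cite[Chapter 2, \S2]{GH} in the following form. Let $\beta_1,\beta_2$ be meromorphic differentials on a compact Riemann surface. Suppose that $\beta_1$ has no residues, and let $F$ be a primitive of it on the surface cut along a canonical basis of cycles avoiding the poles. Then
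\begin{equation}\label{bilinear}
\omega_{ab}\oint_{\gamma_a}\beta_1\oint_{\gamma_b}\beta_2=2\pi i\sum\Res F\beta_2.
\end{equation}
If $\beta_2$ also has no residues, the left side is the intersection pairing $\langle\beta_1|\beta_2\rangle$, and arbitrary local primitives may be used on the right.

\section{The space $X$ of potentials}\label{potentials}
Both the potentials and the flows come from the following lemma.

\begin{lemma}[Interpolation]\label{interp}
Let $q_1,\dots,q_n\in\C$ be distinct from each other and from the $w_\alpha$.
\begin{enumerate}
\item[(a)] Given a Laurent polynomial at each $q_j$, there is a unique rational quadratic differential which agrees with it up to $O(x-q_j)$, is $O(s^{-m_\alpha})$ at each $w_\alpha$, and is holomorphic elsewhere.
\item[(b)] Given a holomorphic vector field near each $w_\alpha$, there is a unique rational vector field which agrees with it up to $O(s^{m_\alpha})$, has at most simple poles at the $q_j$, and is holomorphic elsewhere.
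\end{enumerate}
\end{lemma}

\begin{proof}
The divisor $D=\sum m_\alpha w_\alpha-\sum q_j$ has degree $3$. So $K_{\CP}^{2}(D)$ and $K_{\CP}^{-1}(-D)$ both have degree $-1$. The vanishing of their $H^0$ gives uniqueness, and that of their $H^1$ gives existence.
\end{proof}

A point $\xi\in X$ consists of a differential $\phi\in M$, numbers $v_1,\dots,v_n$, and points $P_j=(q_j,p_j)\in\Sigma_0$ such that $q_1,\dots,q_n$ are distinct and are not branch points. Thus $p_j^2=Q_0(q_j)\neq0$, and $(q_j,v_j)$ are coordinates on the fibres of $X\to M$. Write $t=x-q_j$ near $q_j$. We define $Q_1$ and $Q_2$ by Lemma \ref{interp}(a), prescribing
\begin{equation}\label{Q1Q2}
Q_1=\frac{p_j}{t}+2p_jv_j+O(t),\qquad Q_2=\frac{3}{4t^2}+\frac{v_j}{t}+v_j^2+O(t).
\end{equation}
These are the potentials of \cite[\S5]{Moy}. With $u_j=p_j/\hbar+v_j$, the function $Q$ of \eqref{ode} has an apparent singularity at $q_j$:
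\begin{equation}\label{apparent}
Q=\frac{3}{4t^2}+\frac{u_j}{t}+u_j^2+c_jt+O(t^2).
\end{equation}
Here $c_j$ is a polynomial in $1/\hbar$ whose form we will not need. We say that $Q$ has \emph{full poles} if its pole at each $w_\alpha$ has order exactly $2m_\alpha-1$. This is automatic unless some $m_\alpha=1$.

For $U\in TX$ we let $A_U$ denote the germs attached to its projection to $M$. They do not depend on $\hbar$, but they control the variation of the whole potential.

\begin{lemma}[Variation at a pole]\label{variation}
Let $U\in TX$ and let $A$ be holomorphic near $w_\alpha$. If $A=A_U+O(s^m)$, then $U(Q)-\ell_AQ=O(s^{-m})$. The converse holds if $Q$ has full poles.
\end{lemma}

\begin{proof}
Write $Q=Q_0/\hbar^2+r$, so that $r=O(s^{-m})$. By \eqref{AU}, $U(Q)-\ell_{A_U}Q=U(r)-\ell_{A_U}r$. Each of the two terms on the right is $-U(w_\alpha)r'+O(s^{-m})$, so their difference is $O(s^{-m})$. It remains to consider $B=A-A_U$. If $B$ vanishes to order exactly $k$, then $\ell_BQ=O(s^{k-2m})$. When $Q$ has full poles this order is attained, because the leading coefficient is a non-zero multiple of the odd number $2k+1-2m$.
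\end{proof}

Consider the differentials
\[
\sigma=\frac{Q_1\,dx}{2y_0},\qquad \varpi=\sigma+\frac12\sum_j d\log(x-q_j)
\]
on $\Sigma_0$. The only poles of $\sigma$ are simple ones at $P_j$ and $\bar P_j=(q_j,-p_j)$, with residues $\frac12$ and $-\frac12$. So $\varpi$ has simple poles with residue $1$ at each $P_j$ and $-n$ at $w_\infty$, and no others. We may therefore define a map $\Theta$ over $M$, from $X$ to $\mathbb T=TM/2\pi i\,\mathcal G$, by
\[
\theta^a=-\oint_{\gamma_a}\varpi\mod 2\pi i.
\]
The periods of $\varpi-\sigma$ lie in $\pi i\mathbb Z$, so $d\theta^a=-d\oint_{\gamma_a}\sigma$. The symmetric group $\mathfrak S_n$ acts freely on $X$ by permuting the pairs $(P_j,v_j)$.

\begin{prop}[Fibre coordinates]\label{torus}
The map $\Theta$ identifies $X/\mathfrak S_n$ with a dense open subset of $\mathbb T$.
\end{prop}

\begin{proof}
Fix $\phi$. The holomorphic differentials on $\Sigma_0$ are the $H\,dx/y_0$, where $H\,dx^2$ runs over the $n$-dimensional space of quadratic differentials with poles bounded by $\sum m_\alpha w_\alpha$. By Lemma \ref{interp}(a), the values $H(q_j)$ are arbitrary and determine $H$. Hence varying the $v_j$ adds an arbitrary holomorphic differential to $\varpi$. Moreover no non-zero holomorphic differential vanishes at all the $P_j$, so $h^0(\sum P_j)=1$ by Riemann--Roch.

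Suppose two points have the same image. Then $\exp\int(\tilde\varpi-\varpi)$ is a meromorphic function with divisor $\sum\tilde P_j-\sum P_j$, so it is constant. Thus $\tilde\varpi=\varpi$, which determines the pairs $(P_j,v_j)$ up to order. Therefore $X/\mathfrak S_n\to\mathbb T$ is an injective holomorphic map between manifolds of equal dimension, and so an open embedding.

The image in a fibre of $\mathbb T$ is invariant under translation by holomorphic differentials. The quotient of the fibre by these is the Jacobian of $\Sigma_0$. There, by \eqref{bilinear} with $\beta_1$ holomorphic and $\beta_2=\varpi$, the class of $\theta$ is the Abel--Jacobi image of $\sum(P_j-w_\infty)$ up to sign. The Abel--Jacobi map on $\Sigma_0^n$ is surjective by Jacobi inversion, and the allowed tuples $(P_j)$ are dense in $\Sigma_0^n$. So the image is dense.
\end{proof}

\section{$\Omega$ as the derivative of a $1$-form}\label{form}
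For each $\hbar\in\C^*$ define forms on $X$ by
\begin{equation}\label{Lambda}
\Lambda_\alpha(U)=\Res_{w_\alpha}A_UQ\,dx,\qquad \Lambda=2\pi i\Big(\sum_ju_j\,dq_j-\sum_\alpha\Lambda_\alpha\Big),\qquad \Omega=d\Lambda.
\end{equation}

\begin{prop}[Expansion in $\hbar$]\label{expansion}
The form $\Omega$ can be written as \eqref{pencil}, with $\Omega_\pm$ and $\Omega_I$ closed, independent of $\hbar$, and satisfying \eqref{leading}.
\end{prop}

\begin{proof}
By \eqref{ode} we have $\Lambda=\Lambda^{(0)}/\hbar^2+\Lambda^{(1)}/\hbar+\Lambda^{(2)}$, so only \eqref{leading} needs proof. We apply \eqref{bilinear} with $\beta_1=U(\psi)$, taking $\beta_2$ to be $\psi$ and then $\sigma$. Neither has a residue at $w_\alpha$, so there we may replace $F$ by $U(S)=A_Uy_0$. A residue at a branch point of $\Sigma_0$ is twice the residue on $\CP$, so we obtain
\begin{align*}
\omega_{ab}\,U(z^a)\,z^b&=4\pi i\sum_\alpha\Res_{w_\alpha}A_UQ_0\,dx,\\
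\omega_{ab}\,U(z^a)\oint_{\gamma_b}\sigma&=2\pi i\sum_\alpha\Res_{w_\alpha}A_UQ_1\,dx+\pi i\sum_j\int_{\bar P_j}^{P_j}U(\psi).
\end{align*}
Define locally $G=\pi i\sum_j\int_{\bar P_j}^{P_j}\psi$, along the same paths in the cut surface. Allowing for the motion of the endpoints, the last term above equals $U(G)-2\pi i\sum_jp_jU(q_j)$. The two identities therefore say that
\[
\Lambda^{(0)}=-\tfrac12\omega_{ab}\,z^b\,dz^a,\qquad \Lambda^{(1)}=dG-\omega_{ab}\Big(\oint_{\gamma_b}\sigma\Big)dz^a.
\]
Their exterior derivatives are the forms in \eqref{leading}.
\end{proof}

The next lemma will give both the intersection pairing and the kernel of $\Omega$.

\begin{lemma}[Residue formula]\label{local}
Let $U\in T_\xi X$. Suppose that $A=A_U+O(s^m)$, and that $U(Q)-\ell_AQ$ is holomorphic at $w_\alpha$. Then for every $V\in T_\xi X$,
\[
-d\Lambda_\alpha(U,V)=\Res_{w_\alpha}A\,V(Q)\,dx.
\]
\end{lemma}

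\begin{proof}
Write $[A,B]=AB'-A'B$, and abbreviate $\Res_{w_\alpha}(\,\cdot\,)\,dx$ to $\Res$. Integration by parts gives $\Res A\,\ell_BQ=\Res Q[A,B]$, which is skew in $A$ and $B$. Extend $U,V$ to commuting vector fields. By \eqref{AU},
\[
V(A_U)=\frac{VU(S)}{y_0}-\frac{A_U(A_Vy_0)'}{y_0},\qquad\text{so}\qquad V(A_U)-U(A_V)=-[A_U,A_V].
\]
Differentiating under the contour integral that defines $\Lambda_\alpha$, we find
\begin{align*}
-d\Lambda_\alpha(U,V)&=\Res\big(A_UV(Q)-A_VU(Q)-Q[A_U,A_V]\big)\\
&=\Res\big(A_U\,(V(Q)-\ell_{A_V}Q)-A_VU(Q)\big).
\end{align*}
The factor multiplying $A_U$ is $O(s^{-m})$ by Lemma \ref{variation}, so we may replace $A_U$ by $A$. By skew-symmetry the result is
\[
\Res\big(A\,V(Q)+A_V(\ell_AQ-U(Q))\big),
\]
and the second summand is holomorphic.
\end{proof}

Call $(\xi,\hbar)$ \emph{generic} if $Q$ has full poles and simple zeroes. In that case let $\Sigma$ be the compact curve $y^2=Q$, and put $\Psi=y\,dx$.

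\begin{prop}[Intersection pairing]\label{pairing}
Generic points form a dense open subset of $X\times\C^*$, and at such a point $\Omega(U,V)=\langle U(\Psi)|V(\Psi)\rangle$.
\end{prop}

\begin{proof}
The non-generic points form an analytic subset, so it suffices to show that $(\xi,\hbar)$ is generic for fixed $\xi$ and small $\hbar$. The poles are then full, and $Q$ has $2n$ more zeroes than $Q_0$. One simple zero lies near each zero of $Q_0$. Two more lie near each $q_j$, because under $x=q_j+\hbar\tau$ the function $\hbar^2Q$ tends to $p_j^2+p_j/\tau+3/(4\tau^2)$, which has two distinct roots. This accounts for all the zeroes.

The differentials $U(\Psi)$ and $V(\Psi)$ have poles only over the $q_j$ and $w_\alpha$, and we evaluate the right side of \eqref{bilinear} at these points. Over $q_j$, dropping the index $j$, \eqref{apparent} gives
\[
\pm y=\frac{\sqrt3}{2t}+\frac{u}{\sqrt3}+\kappa t+O(t^2),\qquad \pm U(y)=\frac{\sqrt3\,U(q)}{2t^2}+\frac{U(u)}{\sqrt3}-\kappa\,U(q)+O(t)
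\]
for some $\kappa$. So $U(\Psi)$ has no residue, and each of the two points contributes $\frac12(du\wedge dq)(U,V)$ to the sum of residues.

At $w_\alpha$ the argument leading to \eqref{AU} applies to $Q$ in place of $Q_0$. It shows that $U(\Psi)=d(Ay)$ with $A$ holomorphic and $U(Q)=\ell_AQ$. By Lemma \ref{variation}, $A=A_U+O(s^m)$. The contribution is the residue on $\Sigma$ of $Ay\,V(\Psi)=\frac12A\,V(Q)\,dx$, which is $-d\Lambda_\alpha(U,V)$ by Lemma \ref{local}. Summing gives \eqref{Lambda}.
\end{proof}

\section{Isomonodromic flows and the kernel of $\Omega$}\label{flows}
Fix $\hbar$. As in \cite{Moy}, a vector $U\in TX$ is \emph{isomonodromic} if there is a rational function $A$ such that
\begin{equation}\label{fuchs}
U(Q)=\D A,\qquad \D A\coloneqq\ell_AQ-\tfrac12A'''.
\end{equation}
This is the compatibility condition for \eqref{ode} and $U(Y)=AY'-\frac12A'Y$, the classical criterion for constant monodromy and Stokes data \cite{F,JMU}. The operator $\D$ takes vector fields to quadratic differentials and keeps its form under $x\mapsto1/x$. For the term $A'''$ this can be checked on monomials.

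We need one local calculation at an apparent singularity. Dropping the index $j$, put
\[
f=\frac{3}{2t^3}+\frac{u}{t^2}-c,\qquad h=\frac1t+2u.
\]
Differentiating \eqref{apparent} gives, for any $V\in TX$,
\begin{equation}\label{VQ}
V(Q)=V(q)\,f+V(u)\,h+O(t).
\end{equation}
On the other hand, \eqref{apparent} shows that modulo $O(t)$
\[
\D t^{-1}=-2uf-ch,\qquad \D1=-f,\qquad \D t=uh,\qquad \D t^2=\tfrac32h,\qquad \D t^k=0\quad(k\ge3).
\]
Hence any $A$ with at most a simple pole at $q$ satisfies
\begin{equation}\label{DA}
\D A=-\Big(\Res_qAh\,dx\Big)f+\Big(\Res_qAf\,dx\Big)h+O(t).
\end{equation}

\begin{prop}[Isomonodromic lifts]\label{lifts}
Let $\xi\in X$ lie over $\phi$. Every $W\in T_\phi M$ has an isomonodromic lift $L\in T_\xi X$ which lies in $\ker\Omega$. It is linear in $W$, holomorphic in $\xi$ and polynomial in $1/\hbar$.
\end{prop}

\begin{proof}
Let $A$ interpolate the germs $A_W$ as in Lemma \ref{interp}(b). The functions $(q_j,u_j)$ are coordinates on the fibres of $X\to M$, so we can define a lift $L$ of $W$ by
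\begin{equation}\label{L}
L(q_j)=-\Res_{q_j}Ah_j\,dx,\qquad L(u_j)=\Res_{q_j}Af_j\,dx.
\end{equation}
Since $A$ does not depend on $\hbar$, these quantities are polynomial in $1/\hbar$, and hence so is $L(v_j)=L(u_j)-L(p_j)/\hbar$.

The difference $L(Q)-\D A$ vanishes at each $q_j$ by \eqref{VQ} and \eqref{DA}. It is $O(s^{-m_\alpha})$ at each $w_\alpha$ by Lemma \ref{variation}, and it is holomorphic elsewhere. By Lemma \ref{interp}(a) it is zero, so $L$ is isomonodromic.

Now let $V\in T_\xi X$. By \eqref{VQ} and \eqref{L},
\[
(du_j\wedge dq_j)(L,V)=\Res_{q_j}A\,V(Q)\,dx.
\]
At $w_\alpha$ the function $L(Q)-\ell_AQ=-\frac12A'''$ is holomorphic, so Lemma \ref{local} applies. Therefore
\[
\Omega(L,V)=2\pi i\sum_{x\in\CP}\Res_xA\,V(Q)\,dx=0
\]
by the residue theorem.
\end{proof}

\begin{prop}[Characterisation of isomonodromic vectors]\label{converse}
If $Q$ has full poles, every isomonodromic vector is one of these lifts.
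\end{prop}

\begin{proof}
Let $U(Q)=\D A$, and suppose that $A$ has exact order $k<0$ at some point of $\CP$. We compare orders there.
\begin{itemize}
\item Where $Q$ has at most a simple pole, $\D A$ has order $k-3$, while $U(Q)$ has order at least $-2$.
\item At a pole $w_\alpha$ with $m\ge2$, $\D A$ has order $k-2m$, while $U(Q)$ has order at least $-2m$.
\item At $q_j$ we have $\D t^k=-\frac12(k+1)(k-1)(k-3)\,t^{k-3}+\cdots$, while $U(Q)$ has order at least $-3$.
\end{itemize}
So $A$ can only have simple poles at the $q_j$. Lemma \ref{variation} then gives $A=A_U+O(s^m)$ at each $w_\alpha$. Thus $A$ is the vector field used to construct the lift $L$ of the projection of $U$. Hence $U(Q)=L(Q)$, and \eqref{VQ} gives $U=L$.
\end{proof}

\begin{rem}
For $Q_0=x^3+\tau x+H$ and $W=\partial/\partial\tau$ one finds $A=1/(x-q)$. Then \eqref{L} reads $\dot q=-2u$ and $\dot u=-c=-(3q^2+\tau)/\hbar^2$. This is the Painlev\'e I equation $\hbar^2\ddot q=6q^2+2\tau$, in agreement with \cite[\S2]{BdM}.
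\end{rem}

\section{Symmetries of $\Omega$ and the Joyce structure}\label{final}
For $\lambda\in\C^*$ let $\rho_\lambda$ denote the scaling $(Q_0,q_j,p_j,v_j)\mapsto(\lambda^2Q_0,q_j,\lambda p_j,v_j)$.

\begin{lemma}[Invariance]\label{invariance}
The map $\Theta$ and the form $\Omega$ are independent of the chosen representatives and invariant under $\mathfrak S_n$. Moreover
\begin{equation}\label{weights}
\rho_\lambda^*\Omega_-=\lambda^2\Omega_-,\qquad \rho_\lambda^*\Omega_I=\lambda\Omega_I,\qquad \rho_\lambda^*\Omega_+=\Omega_+.
\end{equation}
On $\mathbb T$ the action $\rho$ is generated by $E$, and $\rho_{-1}=\iota$.
\end{lemma}

\begin{proof}
At generic points, Proposition \ref{pairing} and \eqref{bilinear} express $\Omega$ through the derivatives of the periods of $\Psi$. So $\Omega$ is preserved by any map that preserves the pairs $(\Sigma,\Psi)$, first at generic points and then everywhere by continuity.

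A change of representatives is an affine map $x\mapsto\kappa x+\mu$, whose coefficients may vary over $M$. If we also divide $p_j$ and $v_j$ by $\kappa$, it respects \eqref{Q1Q2} and preserves $\psi$, $\varpi$ and $\Psi$. A permutation preserves these differentials too. This proves the first statement. Next, by \eqref{Q1Q2}, $\rho_\lambda$ sends $(Q_0,Q_1,Q_2)$ to $(\lambda^2Q_0,\lambda Q_1,Q_2)$. So $Q$ takes the same value at $(\rho_\lambda\xi,\lambda\hbar)$ as at $(\xi,\hbar)$, which gives \eqref{weights}.

For $\lambda$ near $1$, identify the spectral curves by $y_0\mapsto\lambda y_0$. Then $\psi$ is multiplied by $\lambda$ and $\varpi$ is unchanged, so $\rho_\lambda(z,\theta)=(\lambda z,\theta)$. Finally, $\rho_{-1}$ fixes $Q_0$ and replaces $\varpi$ by $-\varpi+\sum_jd\log(x-q_j)$. The last sum has periods in $2\pi i\mathbb Z$, so $\theta\mapsto-\theta$.
\end{proof}

\begin{thm}[Joyce structure on $M$]\label{main}
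Let $\bar m=\{2m_\alpha-1\}$ be any tuple of positive odd integers with $\sum m_\alpha\ge4$. Then $M=\operatorname{Quad}(\bar m)$ carries a Joyce structure compatible with the standard period structure. It is holomorphic on the dense open subset of $TM$ lying over $\Theta(X)$, and it has the following properties.
\begin{enumerate}
\item[(i)] Its twistor $2$-form is $\Omega$. At generic points this is the pullback of the intersection pairing of the curve $y^2=Q$ by $U\mapsto[U(y)\,dx]$.
\item[(ii)] Its twistor distribution consists of isomonodromic vectors for \eqref{ode}, and contains all of them wherever $Q$ has full poles.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{torus} and Lemma \ref{invariance}, $\Omega$ descends to a dense open subset of $\mathbb T$. We pull it back to $TM$, where it is invariant under $2\pi i\,\mathcal G$. Propositions \ref{expansion} and \ref{lifts} supply the hypotheses of Proposition \ref{criterion}. We obtain a complex hyper-K\"ahler structure with twistor $2$-form $\Omega$, satisfying conditions (1)--(3) of Definition \ref{defJ}. By its uniqueness, it is globally defined on this subset and satisfies (6).

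Combining \eqref{weights} with \eqref{recover} gives
\[
\rho_\lambda^*I=I,\qquad \rho_\lambda^*(J\pm iK)=\lambda^{\mp1}(J\pm iK),\qquad \rho_\lambda^*g=\lambda g.
\]
Setting $\lambda=-1$ gives (4), and differentiating at $\lambda=1$ gives (5). Property (i) is Proposition \ref{pairing}. Property (ii) follows from Propositions \ref{lifts} and \ref{converse}, since the lifts span $\ker\Omega$ by Proposition \ref{criterion}.
\end{proof}

\section{Conclusion and outlook}
Theorem \ref{main} contains the theorem of \cite[\S9]{Moy} and the case of four simple poles treated in \cite[\S10]{Moy}. It also covers the remaining tuples of ones and threes. By \eqref{leading} and \eqref{recover}, the metric is determined by the single form $\Omega_+$, and \eqref{Lambda} shows that this has the primitive
\[
U\longmapsto2\pi i\Big(\sum_jv_j\,U(q_j)-\sum_\alpha\Res_{w_\alpha}A_UQ_2\,dx\Big).
\]
We have not considered poles of even order, curves of higher genus, or the behaviour of the metric along the zero section of $TM$. In higher genus Lemma \ref{interp} holds only for generic $q_j$, and $Q_2$ becomes a projective connection, so the definition of $\Lambda$ would have to be modified.

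\end{document}
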